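\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\gen}[1]{\langle #1\rangle_I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem*{teo1}{Theorem 1}
\newtheorem*{teo2}{Theorem 2}
\newtheorem*{teo3}{Theorem 3}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[lem]{Remark}

\begin{document}

\title{Simple linear compactifications of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple linear compactifications, normal or not, of every connected semisimple group in characteristic zero, and we describe the equivariant morphisms between them. This extends Gandini's classification for $\mathrm{SO}(2r+1)$. We also determine all the groups for which, as for $\mathrm{SO}(2r+1)$, the morphisms are governed by a partial order on the weights.
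\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a connected semisimple group over an algebraically closed field $\Bbbk$ of characteristic zero, with centre $Z$ and universal covering $G$. Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. We write $\Delta$ for the set of simple roots, numbered as in \cite{Bo}, $\Lambda\supset\Lambda^+$ for the weights and the dominant weights, and $\mathcal X\subset\Lambda$ for the character lattice of $K$. The \emph{support} $\Supp(\lambda)$ of a weight consists of the simple roots not orthogonal to it.

For a finite set $\Pi\subset\Lambda^+$, let $V_\Pi=\bigoplus_{\mu\in\Pi}V(\mu)$ be the sum of the corresponding simple modules and let $X_\Pi$ be the closure of the image of $G$ in $\mathbb P(\End(V_\Pi))$. These $G\times G$-varieties are the \emph{linear compactifications} of the quotients of $G$. One calls $X_\Pi$ \emph{simple} if it has only one closed orbit. This happens exactly when $\Pi\subset\lambda-\Q_{\ge0}\Delta$ for some $\lambda\in\Pi$.

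Normal compactifications are classified by the Luna--Vust theory \cite{Kn}. Timashev \cite{Ti} described the orbits and the local structure of every $X_\Pi$. Combinatorial criteria for the normality of a simple $X_\Pi$ are due to Bravi, Gandini, Maffei and Ruzzi \cite{BGMR} for adjoint groups, and to Gandini and Ruzzi \cite{GR} in general. Gandini \cite{Ga} classified all the simple linear compactifications of $\mathrm{SO}(2r+1)$ by the antichains of an explicit partial order. The introduction of \cite{GR} suggests that similar orders should give a classification for every non-simply laced semisimple group. Here we give the classification for all semisimple groups, and we find out for which of them a partial order is enough.

Following \cite{Ga}, a dominant weight $\mu\in\lambda-\N\Delta$ is \emph{trivial} if $X_{\{\lambda,\mu\}}\simeq X_{\{\lambda\}}$. Triviality can be tested on each simple factor. For connected $\Delta$, consider the following condition from \cite{BGMR} on a subset $I\subset\Delta$:
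\begin{itemize}
\item[$(\star)$] $\Delta$ is simply laced, or $I$ contains no long root, or $I$ contains the short simple root adjacent to a long one.
\end{itemize}

\begin{teo1}[see Corollary \ref{cor:trivial}]
Let $\Delta$ be connected of rank $r$, let $\lambda\ne0$ and $\mu=\lambda-\sum a_i\alpha_i$ be dominant, with $a_i\in\N$, and put $I=\Supp(\lambda)$. Let $p$ be the largest index smaller than $r$ with $\alpha_p\in I$ (or $0$ if there is none), and put $a_0=0$. Then $\mu$ is non-trivial if and only if $(\star)$ fails and the following holds.
\begin{itemize}
\item[$\mathsf B_r$:] $a_r$ is odd and $a_r<2(r-q)$, where $q$ is the largest index with $\alpha_q\in I\cup\Supp(\mu)$.
\item[$\mathsf C_r$:] $0<a_r<r-p$ and $a_{r-a_r-1}<a_{r-a_r}$.
\item[$\mathsf F_4$:] $(a_1,\dots,a_4)$ is $(a_1,1,1,0)$, or it is $(a_1,2,2,1)$ and $\alpha_4\notin I$, or it is $(3,3,3,0)$ and $\alpha_2\notin I$, or it is $(3,4,5,2)$ and $I=\{\alpha_1\}$.
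\item[$\mathsf G_2$:] $a_1=a_2=1$.
\end{itemize}
\end{teo1}

The case where $(\star)$ holds is in \cite{BGMR}, and type $\mathsf B$ is \cite[Theorem 1]{Ga}.

To state the classification, let $I\subset\Delta$ and let $L\supset T$ be the Levi subgroup with simple roots $\Delta\smallsetminus I$. For $L$-dominant weights $\theta_i\in\Lambda_L^+$, denote by $\theta_1*\dots*\theta_s$ the set of highest weights of $V_L(\theta_1)\otimes\dots\otimes V_L(\theta_s)$; the empty product is $\{0\}$. For $A\subset\Lambda_L^+$, let $\gen A$ be the union of all products of elements of $A\cup(-I)$, and put $\Omega_I=\gen\varnothing$. A finite set $A$ is \emph{reduced} if it coincides with
\[A_{\rm red}=\{\theta\in A:\theta\notin\gen{A\smallsetminus\{\theta\}}\}.\]
We use two partial orders on $\Lambda_L^+$. We write $\theta'\preceq_I\theta$ if $\theta'$ lies in a product of $\theta$ with some elements of $-I$. As in \cite{Ga,GR}, we write $\theta'\le^I\theta$ if $\theta-\theta'$ is a sum of positive roots which are not roots of $L$. Theorem \ref{teo:order} gives $\preceq_I$ in closed form in all types, and Theorem 1 is its special case $\theta=0$.

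Call $I$ \emph{admissible} if it meets every connected component of $\Delta$, and put
\[C_I=\Lambda_L^+\cap(-\Q_{\ge0}\Delta),\qquad C_I(K)=C_I\cap\mathcal X.\]
For a finite set $A\subset C_I$ let $X_{I,A}=X_{\{\lambda\}\cup(\lambda+A)}$, where $\lambda\in\Lambda^+$ has support $I$ and is so large that $\lambda+A\subset\Lambda^+$.

\begin{teo2}[see Corollary \ref{cor:simple} and Theorem \ref{teo:length}]
Consider the pairs $(I,A)$ with $I$ admissible and $A\subset C_I(K)$ reduced.
\begin{itemize}
\item[i)] The map $(I,A)\mapsto X_{I,A}$ is a bijection between the pairs such that $A\cup\Delta$ generates $\mathcal X$ and the equivariant isomorphism classes of simple linear compactifications of $K$.
\item[ii)] There is an integer $d$, depending only on $K$, with the following property. An equivariant morphism $X_{I,A}\to X_{I',A'}$ exists if and only if $I'\subset I$ and, for each $\theta\in A'$, there are $0\le s\le d$, $\theta_1,\dots,\theta_s\in A$ and $\eta\in\theta_1*\dots*\theta_s$ with $\theta\preceq_I\eta$.
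\item[iii)] If $\Delta$ is connected, the least such $d$ is $|Z|-1$ when $K$ is simply laced with cyclic centre, and otherwise it is as follows:
\[\begin{array}{c|c|c|c|c}
K&\mathrm{SO}(2r+1),\ \mathsf F_4,\ \mathsf G_2&\mathrm{Spin}(2r+1),\ \mathrm{Spin}(4r)&\mathrm{PSp}(2r)&\mathrm{Sp}(2r)\\ \hline
d&1&2&\lfloor r/2\rfloor&r
\end{array}\qquad(r\ge2).\]
\end{itemize}
\end{teo2}

Reduced sets also give a complete invariant of the linear compactifications with any number of closed orbits (Theorem \ref{teo:iso}).

Say that $K$ is \emph{ordered} if, for every admissible $I$, there is a partial order on $C_I(K)\smallsetminus\Omega_I$ with the following property: for all reduced $A,A'\subset C_I(K)$, an equivariant morphism $X_{I,A}\to X_{I,A'}$ exists exactly when each element of $A'$ lies below an element of $A$. The reduced sets are then the finite antichains. In these terms, \cite[Theorem 2]{Ga} says that $\mathrm{SO}(2r+1)$ is ordered by $\le^I$.

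\begin{teo3}[see Section \ref{sec:ordered}]
The ordered groups are exactly the following:
\begin{itemize}
\item[a)] the simply laced groups with $|Z|\le2$;
\item[b)] the adjoint groups with exactly one non-simply laced simple factor, provided that it is not $\mathrm{PSp}(2r)$ with $r\ge4$;
\item[c)] nine further groups: $\mathrm{PSp}(8)$, $\mathrm{PSp}(8)\times\mathrm{PGL}(2)$, $\mathrm{PSp}(10)$ and, for $n=5,7$, the groups $\mathrm{Spin}(n)$, $\mathrm{Spin}(n)\times\mathrm{PGL}(2)$ and $(\mathrm{Spin}(n)\times\mathrm{SL}(2))/\{\pm(1,1)\}$.
\end{itemize}
The order is $\le^I$ for every $I$ in cases a) and b), but not in case c).
\end{teo3}

So Gandini's classification carries over unchanged to $\mathrm{SO}(2r)$, $\mathrm{PSp}(6)$, $\mathsf E_7$, $\mathsf F_4$ and $\mathsf G_2$, whereas no partial order on the weights works for $\mathrm{PSp}(12)$ or $\mathrm{Spin}(9)$. When $d\ge2$, Theorem 2 still involves tensor products for $L$. In general this cannot be avoided: the non-vanishing of an arbitrary Littlewood--Richardson coefficient is an instance of the morphism problem for the groups $\mathrm{PSp}(2r)$ (Remark \ref{oss:horn}).

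Section 1 reduces the geometry to the sets $\gen A$. It rests on Timashev's local description of $X_\Pi$; the use of sets of weights closed under tensor product goes back to Vinberg \cite{Vi}. Section 2 computes $\preceq_I$ and proves Theorem 1. Section 3 completes the proof of Theorem 2, Section 4 proves Theorem 3, and Section 5 contains examples.

\section{The varieties $X_\Pi$ and their reductions}

Let $LP_u\supset B$ and $LP_u^-\supset B^-$ be the opposite parabolic subgroups with Levi factor $L$. Recall that $\operatorname{Lie}P_u^-$ is generated by its $L$-submodule $\bigoplus_{\alpha\in I}V_L(-\alpha)$. We write weights as $\theta=-\sum a_\alpha(\theta)\alpha$, and $a_i(\theta)$ stands for $a_{\alpha_i}(\theta)$. If $\theta\in\theta_1*\theta_2$, then $a_\alpha(\theta)\ge a_\alpha(\theta_1)+a_\alpha(\theta_2)$, with equality for $\alpha\in I$. In particular $C_I(K)$ is closed under products.

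By a \emph{vertex} of $\Pi$ we mean an element $\lambda\in\Pi$ which is a vertex of the weight polytope of $V_\Pi$. Let $v_\lambda\in V(\lambda)$ be a highest weight vector and $v_\lambda^*$ the dual weight vector. By \cite[\S8]{Ti}, the closed orbits of $X_\Pi$ are the orbits of the points $x_\lambda=[v_\lambda\otimes v_\lambda^*]$, where $\lambda$ runs over the vertices. Put $\phi_\lambda(x)=\langle v_\lambda^*,xv_\lambda\rangle$, and let $X_{\Pi,\lambda}^\circ\subset X_\Pi$ be the affine open set where $\phi_\lambda\ne0$.

\begin{lem}\label{lem:reduced}
Let $\lambda$ be a vertex of $\Pi$ and $I=\Supp(\lambda)$. Then $(\Pi-\lambda)_{\rm red}$ is the only reduced set $A$ with $\gen A=\gen{\Pi-\lambda}$.
\end{lem}

\begin{proof}
Choose a cocharacter $h$ whose maximum on the weight polytope is attained only at $\lambda$. Summing over the Weyl group of $L$, we may assume that $h$ vanishes on $\Delta\smallsetminus I$. Then $h$ is additive on products, and it is negative on the non-zero elements of $S=\gen{\Pi-\lambda}$. Let $D$ be the set of non-zero elements of $S\smallsetminus(-I)$ which lie in no product of two non-zero elements of $S$. If $\gen A=S$ then $A\supset D$, and induction on $-h$ gives $\gen D=S$. Thus a subset $A\subset S$ satisfies $\gen A=S$ if and only if it contains $D$, and then $A_{\rm red}=D$.
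\end{proof}

For $S\subset\Lambda_L^+$, let $R(S)\subset\Bbbk[L]$ be spanned by the matrix coefficients of the modules $V_L(\theta)$, $\theta\in S$. The next statement is Timashev's description of the local structure \cite{Ti}. We include a short proof.

\begin{prop}\label{prop:local}
Let $\lambda$ be a vertex of $\Pi$ and $I=\Supp(\lambda)$. Pulling back to $P_u^-LP_u\subset G$ identifies $\Bbbk[X_{\Pi,\lambda}^\circ]$ with $\Bbbk[P_u^-]\otimes R(\gen{\Pi-\lambda})\otimes\Bbbk[P_u]$.
\end{prop}

\begin{proof}
Let $\rho$ be the representation on $V_\Pi$. Since $\phi_\lambda(\rho(u^-lu))=\lambda(l)$, the algebra is generated by the entries of
\begin{equation}\label{eq:matrix}
\rho(u^-)\cdot\lambda(l)^{-1}\rho(l)\cdot\rho(u).
\end{equation}
Among them are the coordinates of $\rho(u^-)v_\lambda$. These generate $\Bbbk[P_u^-]$, because the orbit of $v_\lambda$ under the unipotent group $P_u^-$ is free and closed. In the same way the algebra contains $\Bbbk[P_u]$. So it is generated by these two rings and by the entries of $\lambda(l)^{-1}\rho(l)$.

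Now $V(\mu)$ is generated by $V_L(\mu)$ under $\operatorname{Lie}P_u^-$, so all the $L$-highest weights of $\lambda^{-1}\rho$ lie in $\gen{\Pi-\lambda}$. They include $\Pi-\lambda$, and also $-I$, since $V_L(\lambda-\alpha)\subset V(\lambda)$ for $\alpha\in I$. Products of matrix coefficients span the matrix coefficients of the tensor product, and the claim follows.
\end{proof}

For simple compactifications with the same closed orbit, the following criterion corresponds to \cite[Proposition 1.6]{Ga} and to its extension in \cite[\S1]{GR}.

\begin{prop}\label{prop:morphism}
An equivariant morphism $X_\Pi\to X_{\Pi'}$ exists if and only if, for every vertex $\lambda$ of $\Pi$, with support $I$, there is a vertex $\lambda'$ of $\Pi'$ such that $\Supp(\lambda')\subset I$ and $\Pi'-\lambda'\subset\gen{\Pi-\lambda}$.
\end{prop}

\begin{proof}
Assume the condition. By Proposition \ref{prop:local} and its proof, the entries of the matrix \eqref{eq:matrix} formed with $\Pi'$, $\lambda'$ and the same $L$ are regular on $X^\circ_{\Pi,\lambda}$, and one of them is $1$. So the identity of $G$ induces an equivariant rational map which is regular at every $x_\lambda$. Its domain is stable and contains all closed orbits, hence it is $X_\Pi$.

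Conversely, let $f$ be an equivariant morphism. The point $f([\Id])$ is fixed by the diagonal, so it has the form $[(c_\mu\Id)_{\mu\in\Pi'}]$. Suitable powers of the determinants of the blocks agree on $X_{\Pi'}$, so no $c_\mu$ vanishes. As the image of $G$ is closed in $\mathrm{PGL}(V_{\Pi'})$, this point is a central element of that image. After translating we may assume $f([\Id])=[\Id]$.

The point $f(x_\lambda)$ is fixed by $LP_u\times LP_u^-$. Hence it equals $x_{\lambda'}$ for a vertex $\lambda'$ with $\Supp(\lambda')\subset I$. With $h$ as in Lemma \ref{lem:reduced}, every $x\in X^\circ_{\Pi,\lambda}$ satisfies $\lim_{t\to\infty}h(t)xh(t)=x_\lambda$. So the $T\times T$-stable neighbourhood $f^{-1}(X^\circ_{\Pi',\lambda'})$ of $x_\lambda$ contains $X^\circ_{\Pi,\lambda}$. For $\mu'\in\Pi'$ the function $\phi_{\mu'}/\phi_{\lambda'}$ is therefore regular on $X^\circ_{\Pi,\lambda}$. Its restriction to $L$ is a non-zero matrix coefficient of $V_L(\mu'-\lambda')$, and Proposition \ref{prop:local} gives $\mu'-\lambda'\in\gen{\Pi-\lambda}$.
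\end{proof}

\begin{teo}\label{teo:iso}
The set of pairs $\big(\Supp(\lambda),(\Pi-\lambda)_{\rm red}\big)$, where $\lambda$ runs over the vertices of $\Pi$, is a complete invariant of the $G\times G$-variety $X_\Pi$.
\end{teo}

\begin{proof}
An isomorphism matches the closed orbits. By the preceding proof, matching vertices have the same support $I$ and the same set $\gen{\Pi-\lambda}$, hence the same reduction by Lemma \ref{lem:reduced}. Conversely, if the invariants agree, Proposition \ref{prop:morphism} gives morphisms in both directions which preserve $[\Id]$.
\end{proof}

\begin{cor}\label{cor:simple}
Theorem 2 i) holds. An equivariant morphism $X_{I,A}\to X_{I',A'}$ exists if and only if $I'\subset I$ and $A'\subset\gen A$. A dominant weight $\mu\in\lambda-\N\Delta$ is trivial if and only if $\mu-\lambda\in\Omega_{\Supp(\lambda)}$.
\end{cor}

\begin{proof}
The sets with a single vertex are those of the form $\Pi=\{\lambda\}\cup(\lambda+A)$ with $A\subset C_I$ and $I=\Supp(\lambda)$. The kernel of $G\to\mathrm{PGL}(V_\Pi)$ is finite exactly when $I$ is admissible, and then it consists of the central elements on which $A$ is trivial. Now apply Proposition \ref{prop:morphism} and Theorem \ref{teo:iso}.
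\end{proof}

\subsection{Three facts on tensor products}
The following hold for every connected reductive group (see the survey \cite{Ku2}).
\begin{itemize}
\item[(T1)] If $\pi$ and $\pi+\gamma$ are dominant, the multiplicity of $V(\pi+\gamma)$ in $V(\pi)\otimes U$ is the dimension of the space of vectors of weight $\gamma$ in $U$ killed by $e_\beta^{\langle\pi,\beta^\vee\rangle+1}$ for all simple roots $\beta$ \cite{PRV}.
\item[(T2)] If $\gamma_i$ is an extremal weight of $V(\pi_i)$ and $\pi'$ is the dominant conjugate of $\pi+\sum\gamma_i$, then $V(\pi')\subset V(\pi)\otimes\bigotimes V(\pi_i)$. This follows by induction from the PRV theorem of Kumar \cite{Ku1} and Mathieu \cite{Ma}.
\item[(T3)] The tuples $(\pi_0,\dots,\pi_s)$ with $V(\pi_0)\subset V(\pi_1)\otimes\dots\otimes V(\pi_s)$ form a semigroup \cite[Lemma 3.9]{Ku2}.
\end{itemize}

\section{Trivial weights in all types}

From now on $I$ is admissible. Let $\theta,\theta'\in\Lambda_L^+$ and $\theta-\theta'=\sum a_\alpha\alpha\in\N\Delta$, and put
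\[E=\bigotimes_{\alpha\in I}V_L(-\alpha)^{\otimes a_\alpha}.\]
Then $\theta'\preceq_I\theta$ means that $V_L(\theta')\subset V_L(\theta)\otimes E$. Since the modules $V_L(-\alpha)$ generate $\operatorname{Lie}P_u^-$, the relation $\theta'\le^I\theta$ means that $\theta'-\theta$ is a weight of $E$. By (T1), $\preceq_I$ implies $\le^I$. The next lemma is the analogue for $L$ of \cite[Corollary 2.2]{GR}.

\begin{lem}\label{lem:absorb}
If $\zeta\in C_I\cap\Z\Delta$ and $\theta\in\eta*\zeta$, then $\theta\le^I\eta$. In particular $\zeta\le^I0$.
\end{lem}

\begin{proof}
For large $\lambda$ of support $I$, the weight $\lambda+\zeta$ is dominant and so occurs in $V(\lambda)$. As $v_\lambda$ generates this module under $\operatorname{Lie}P_u^-$, we get $\zeta\le^I0$. Thus $\zeta$ is an $L$-dominant weight of some module $E$ as above. Then every weight of $V_L(\zeta)$ is a weight of $E$, and (T1) applies.
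\end{proof}

Both orders are tested separately on the components of $\Delta$, so in the rest of this section $\Delta$ is connected. When $(\star)$ fails we use the following coordinates, where $p$ is as in Theorem 1 and $\theta=\sum t_i\varepsilon_i$ in the classical types.
\begin{itemize}
\item In type $\mathsf B_r$ we have $\alpha_r\notin I$, and we put $\pi(\theta)=(t_{p+1},\dots,t_r)$.
\item In type $\mathsf C_r$ we have $\alpha_r\in I$ and $k=r-p\ge2$, and we put $\nu(\theta)=(-t_r,\dots,-t_{p+1})$.
\item In type $\mathsf F_4$ with $I=\{\alpha_1\}$, we let $\pi(\theta)\in\Z^3$ be the restriction of $\theta$ to $[L,L]=\mathrm{Sp}(6)$ in the usual coordinates. Thus $\pi(-\sum a_i\alpha_i)=(a_1-a_4,\ a_1+a_4-a_3,\ a_1+a_3-2a_2)$.
\end{itemize}
We write $\pi,\nu$ for the coordinates of $\theta$ and $\pi',\nu'$ for those of $\theta'$. For a vector $x$, we denote by $|x|$ the sum of its entries and by $x^+$ its positive part.

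A pair $\pi,\pi'$ of dominant weights of $\mathrm{Sp}(6)$ is \emph{$n$-exceptional} if, after possibly exchanging them and permuting the coordinates of both in the same way, $\pi=(w,u,u)$ and $\pi'=(w',v,v)$ with $u\le v$, and one of the following holds:
\begin{itemize}
\item[(E1)] $v-u=n-1$ and $|w-w'|=n$;
\item[(E2)] $v-u=n-1$ and $(w,w')$ is $(u,v-1)$ or $(u+1,v)$;
\item[(E3)] $n=3$, $u=v=0$, and $|w-w'|=3$ or $w+w'=1$.
\end{itemize}

\begin{teo}\label{teo:order}
Let $\theta'\le^I\theta$ in $\Lambda_L^+$ and write $\theta-\theta'=\sum a_i\alpha_i$. If $(\star)$ holds, then $\theta'\preceq_I\theta$. Otherwise $\theta'\preceq_I\theta$ is equivalent to the following condition, according to the type.
\begin{itemize}
\item[(B)] $a_r$ is even, or $a_p>\sum_i|\pi_i-\pi_i'|+2z$, where $z=\#\{i:\pi_i=\pi_i'=0\}$.
\item[(C)] $\nu'_{i+a_r}\le\nu_i$ for $1\le i\le k-a_r$.
\item[(G)] $a_2\ne1$, or $\langle\theta+\theta',\alpha_1^\vee\rangle\ge3$.
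\item[(F)] If $\alpha_2\in I$: the restrictions of $\theta$ and $\theta'+a_1\alpha_1$ to the subdiagram $\mathsf C_3$ satisfy (C).\\
If $I=\{\alpha_1,\alpha_4\}$: $a_4>0$, or the restrictions of $\theta,\theta'$ to the subdiagram $\mathsf B_3$ satisfy (B).\\
If $I=\{\alpha_1\}$: the pair $\pi,\pi'$ is not $a_1$-exceptional.
\end{itemize}
\end{teo}

\begin{proof}
The centre of $\operatorname{Lie}L$ acts by the same character on $V_L(\theta')$ and on $V_L(\theta)\otimes E$. So the inclusion can be tested on each simple factor $M$ of $L$. If $|\langle\alpha,\beta^\vee\rangle|\le1$ for all $\alpha\in I$ and all roots $\beta$ of $M$, then the modules $V_M(-\alpha)$ have only extremal weights, and the test is passed by (T2). This applies to every $M$ when $(\star)$ holds. Otherwise it applies to every factor except the one containing the short simple root adjacent to a long one. Let $M$ be that factor.

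\emph{Type $\mathsf B$.} We have to decide whether $V(\pi')\subset V(\pi)\otimes U^{\otimes n}$, where $U$ is the vector representation of $M$ and $n=a_p$. Put $\delta=\sum|\pi_i-\pi_i'|$. Then $\delta\le n$, and $n-\delta\equiv a_r$ modulo $2$ because $\sum(\pi'_i-\pi_i)=a_p-a_r$. If $a_r$ is even, $\pi'-\pi$ is a sum of $n$ extremal weights of $U$, and (T2) applies.

Let $a_r$ be odd. A chain of $n$ successive constituents from $\pi$ to $\pi'$ must then use the zero weight of $U$. By (T1), $V(\kappa)\subset V(\kappa)\otimes U$ if and only if no coordinate of $\kappa$ vanishes. Hence $n\ge\delta+2z+1$ is necessary. It is also sufficient: take for $\kappa$ the vector $\max(\pi,\pi')$ with its zero entries replaced by $1$, and use (T2) from $\pi$ to $\kappa$ and from $\kappa$ to $\pi'$.

\emph{Type $\mathsf C$.} Write the last block of $L$ as $\mathrm{GL}(F)$, in such a way that $V_L(\theta)$ has highest weight $\nu$ for it. The roots $-\alpha_r$ and $-\alpha_p$ give the modules $S^2F$ and $F^*$. Put $n=a_r$ and $a=a_p$ (with $a_0=0$), so that $|\nu'|=|\nu|+2n-a$. Let $D$ be the skew diagram $\{(i,c):\nu_i<c\le\nu_i'\}$, whose columns are indexed by $c\in\Z$. We claim that
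\begin{equation}\label{eq:C}
V(\nu')\subset V(\nu)\otimes(S^2F)^{\otimes n}\otimes(F^*)^{\otimes a}\iff
\begin{array}{l}\text{$D$ has at most $2n$ boxes,}\\ \text{and at most $n$ in each column.}\end{array}
\end{equation}
By Pieri's rule, the inclusion holds if and only if there is a dominant $\kappa$, entrywise at least $\max(\nu,\nu')$, such that $\kappa/\nu$ has a semistandard filling of content $(2^n)$. This gives necessity. Conversely, lengthen the first row of $\max(\nu,\nu')$ until $\kappa/\nu$ has $2n$ boxes. The columns still have at most $n$ boxes, so the skew Schur module of shape $\kappa/\nu$ for $\mathrm{GL}(n)$ is non-zero. Being of degree $2n$, it has the weight $(2^n)$. This proves \eqref{eq:C}. The bound $2n$ follows from $\theta'\le^I\theta$, and the condition on the columns is (C).

\emph{Type $\mathsf G_2$.} Here $M=\mathrm{SL}(2)$ and the module is $V(3)^{\otimes a_2}$. For $a_2\ne1$ it contains every $V(j)$ with $j\le3a_2$ and $j\equiv a_2$ modulo $2$, in particular that with $j=|\langle\theta-\theta',\alpha_1^\vee\rangle|$. In all cases the Clebsch--Gordan rule gives the claim.

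\emph{Type $\mathsf F_4$, $I\ne\{\alpha_1\}$.} If $\alpha_2\in I$, then $\alpha_1$ is a character of $L$ and we are reduced to $\mathsf C_3$. If $I=\{\alpha_1,\alpha_4\}$, then $M=\mathrm{Spin}(5)$ and the module is $U^{\otimes a_1}\otimes S^{\otimes a_4}$, where $U$ and $S$ are the vector and the spin representations. For $a_4=0$ we are reduced to $\mathsf B_3$. For $a_4>0$ the module contains $U^{\otimes j}\otimes S^{\otimes a_4}$ for all $j\le a_1$, since $S\subset U\otimes S$. So the zero weight of $U$ can be discarded, and (T2) applies.

\emph{Type $\mathsf F_4$, $I=\{\alpha_1\}$.} The module is $U^{\otimes n}$, with $n=a_1$ and $U=V(1,1,1)$. The weights of $U$ have multiplicity one. They are the \emph{long steps} $(\pm1,\pm1,\pm1)$ and the \emph{short steps} $\pm\varepsilon_i$. If $\kappa$ and $\kappa\pm\varepsilon_i$ are dominant, (T1) shows that $V(\kappa\pm\varepsilon_i)\subset V(\kappa)\otimes U$ exactly when the other two coordinates of $\kappa$ differ. Together with (T2), and passing to dominant conjugates, this gives the following rule. The inclusion $V(\pi')\subset V(\pi)\otimes U^{\otimes n}$ holds if and only if there is a walk of $n$ steps in $\Z^3$ from $\pi$ to $\pi'$ in which a short step is used only when the two unchanged coordinates have different absolute values. The rule is invariant under reversal and under permutation of the coordinates.

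The coordinates of $\pi'-\pi$ have absolute value at most $n$, and their sum has the parity of $n$. If all three have the parity of $n$, long steps suffice. Otherwise exactly one does, say the first, and $\pi'-\pi$ is the sum of $\pm\varepsilon_1$ and $n-1$ long steps. The short step can be made first or last, unless $\pi=(w,u,u)$ and $\pi'=(w',v,v)$. We assume this, with $u\le v$ and $v-u\equiv n-1$ modulo $2$.

\emph{Case 1: $v-u\le n-3$, and $v>0$ or $n\ge5$.} The long steps can be chosen so that the last two coordinates pass through $(v+1,v-1)$ if $v>0$, and through $(2,0)$ if $v=0$. The short step is allowed there.

\emph{Case 2: $u=v=0$ and $n=3$.} If $|w-w'|=3$, some step is $\pm\varepsilon_1$, while the last two coordinates are always $(0,0)$ or $(\pm1,\pm1)$. So there is no walk. If $\{w,w'\}=\{0,1\}$, start from the origin. The first two steps must be long, and the third is then a forbidden $\pm\varepsilon_1$. In the remaining case $|w-w'|=1$ and $ww'\ne0$, and $(w,0,0),(w,1,0),(w',0,1),(w',0,0)$ is a walk. This gives (E3).

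\emph{Case 3: $v-u=n-1$.} Each of the last two coordinates increases $n-1$ times and rests once. They cannot rest together, as this would be a forbidden step. So a walk consists of $\varepsilon_2$, $\varepsilon_3$ and $n-2$ steps $(\pm1,1,1)$, which is impossible in case (E1). Assume $|w-w'|\le n-2$. Along such a sequence let $y$ be the first coordinate, minus $u$, minus the number of long steps already made. It decreases by steps of $0$ or $2$ from $w-u$ to $w'-v+1$. If $w-u\notin\{0,1\}$, both short steps can be made at the beginning. If $w'-v+1\notin\{0,1\}$, both can be made at the end. Otherwise $y$ is constantly $0$ or constantly $1$, and the first or the second short step, respectively, is forbidden. This is (E2).
\end{proof}

\begin{cor}\label{cor:trivial}
Theorem 1 holds.
\end{cor}

\begin{proof}
By Corollary \ref{cor:simple} and Lemma \ref{lem:absorb}, we apply Theorem \ref{teo:order} to $\theta=0$ and $\theta'=\mu-\lambda$. In type $\mathsf B$ we have $|\pi'|=a_p-a_r$ and $z=r-q$. In type $\mathsf C$, condition (C) is automatic for $a_r=0$ and empty for $a_r\ge k$; otherwise it says that $\nu'_{a_r+1}=a_{r-a_r}-a_{r-a_r-1}$ is not positive. Type $\mathsf G_2$ is immediate.

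In type $\mathsf C_3$ the non-trivial coefficient vectors are thus $(0,1,1)$ and, if $p=0$, $(1,2,2)$. In type $\mathsf B_3$ with $p=1$ they are $(a_1,1,1)$ and $(3,3,3)$. This settles $\mathsf F_4$ for $I\ne\{\alpha_1\}$. For $I=\{\alpha_1\}$, the weights $\pi'$ which form an $a_1$-exceptional pair with $0$ are the following:
\begin{equation}\label{eq:F4}
\begin{array}{c|c|c|c|c}
&x_n\ (n\ge1)&y_n\ (n\ge2)&z&z'\\ \hline
\pi'&(n,n-1,n-1)&(n-1,n-1,n-2)&(3,0,0)&(1,0,0)\\
(a_i)&(n,1,1,0)&(n,2,2,1)&(3,3,3,0)&(3,4,5,2)
\end{array}
\end{equation}
This is the list in Theorem 1.
\end{proof}

If $\Delta$ is non-simply laced, put $m(\Delta)=2$ in type $\mathsf B$ and $m(\Delta)=|\Delta|$ otherwise.

\begin{lem}\label{lem:nontrivial}
Let $\Delta$ be non-simply laced and $\mathcal T_I=(C_I\cap\Z\Delta)\smallsetminus\Omega_I$.
\begin{itemize}
\item[i)] The orders $\le^I$ and $\preceq_I$ agree on $\mathcal T_I$, unless $\Delta$ is of type $\mathsf C_r$ with $r\ge4$.
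\item[ii)] In type $\mathsf B$ they also agree on $C_I\smallsetminus\Z\Delta$.
\item[iii)] Every product of $m(\Delta)$ elements of $\mathcal T_I$ is contained in $\Omega_I$.
\end{itemize}
\end{lem}

\begin{proof}
i) In type $\mathsf B$ the difference of two elements has even $a_r$. In types $\mathsf C_2$ and $\mathsf C_3$, a comparable pair has either $a_r=0$, or $a_r=1$, $\nu=(1,1,0)$ and $\nu'=(2,1,1)$. So (C) holds. These observations also cover $\mathsf F_4$ with $I\ne\{\alpha_1\}$, and in type $\mathsf G_2$ the set has at most one element. On the set \eqref{eq:F4}, the order $\le^I$ is generated by
\begin{equation}\label{eq:F4order}
x_n>x_{n+1},\quad x_n>y_{n+1},\quad y_n>y_{n+1},\quad x_2>z,\quad x_2>z',\quad y_2>z',
\end{equation}
and each of these is a single allowed step.

ii) The coordinates are half-integers, so $z=0$ in (B). If $a_r$ is odd, then $a_p>\delta$ by parity.

iii) In type $\mathsf B$, if $\theta\in\mathcal T_I$ then $V(\pi(\theta))\subset U^{\otimes(a_p(\theta)-1)}$ by (T2). An element $\eta$ of a product of two such weights therefore satisfies $V(\pi(\eta))\subset U^{\otimes(a_p(\eta)-2)}\subset U^{\otimes a_p(\eta)}$. In the other types, an element of the product has $a_r\ge r$ for $\mathsf C_r$, $a_2\ge2$ for $\mathsf G_2$, and $a_2\ge4$ for $\mathsf F_4$, where also $a_1\ge4$ if $I=\{\alpha_1\}$. By Theorem 1 it lies in $\Omega_I$.
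\end{proof}

\section{The number of factors}

Let $\theta_1,\dots,\theta_s\in C_I(K)$ and $\theta\in\theta_1*\dots*\theta_s$. We call $(\theta;\theta_1,\dots,\theta_s)$ an \emph{irredundant family} of length $s$ if $\theta\preceq_I\eta$ holds for no element $\eta$ of a product over a proper subset of the indices. By Corollary \ref{cor:simple} and the transitivity of $\preceq_I$, any bound for these lengths is a valid value of $d$ in Theorem 2 ii).

For a set $J$ of indices there is an element $\eta$ of the product over $J$ such that $\theta$ lies in the product of $\eta$ with the remaining factors. We call $\eta$ a \emph{partial product}. If the family is irredundant, so is $(\eta;(\theta_j)_{j\in J})$. In particular $\eta\notin\Omega_I$ when $J\ne\varnothing$.

\begin{lem}\label{lem:short}
\begin{itemize}
\item[i)] If $(\star)$ holds on every component of $\Delta$, no non-empty set of factors of an irredundant family has its sum in $\Z\Delta$.
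\item[ii)] For the groups in Theorem 3 a) and b), irredundant families have length at most $1$, and $\le^I$ agrees with $\preceq_I$ on $C_I(K)\smallsetminus\Omega_I$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:absorb} and Theorem \ref{teo:order}, a set of factors as in i) could be omitted. This also proves ii) in case a). In case b) the orders agree by Lemma \ref{lem:nontrivial} i). An irredundant family of positive length has $\theta,\theta_1\notin\Omega_I$, and $\theta\le^I\theta_1$ by Lemma \ref{lem:absorb}. So its length is $1$.
\end{proof}

Now let $\Delta$ be of type $\mathsf C_r$ and assume that $(\star)$ fails. For $\theta\in C_I$, put $N(\theta)=2a_r(\theta)\in\N$ and let $\ell(\theta)$ be the number of positive entries of $\nu(\theta)$. The function $N$ is additive on products, and $\theta\in\Z\Delta$ if and only if $N(\theta)$ is even. Since $t_1+\dots+t_{r-\ell(\theta)}\le0$, we have $\ell(\theta)\le|\nu(\theta)^+|\le N(\theta)$. By (C),
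\begin{equation}\label{eq:trivC}
\theta\in\Omega_I\iff N(\theta)\text{ is even and }2\ell(\theta)\le N(\theta).
\end{equation}
If $I=\{\alpha_r\}$, the map $\nu$ identifies $C_I$ with the set of partitions with at most $r$ parts. Put $b=1$ if $K=\mathrm{Sp}(2r)$ and $b=2$ if $K=\mathrm{PSp}(2r)$.

\begin{lem}\label{lem:C}
In this situation an irredundant family $(\theta;\theta_1,\dots,\theta_s)$ satisfies $bs\le k$. If $\theta\in\Z\Delta$ and $bs=k$, then $\nu(\theta)=(1^k)$, and $N(\theta_i)=b$ and $\nu(\theta_i)=(1^b,0,\dots,0)$ for all $i$.
\end{lem}

\begin{proof}
Write $N,\ell,\nu$ for the data of $\theta$. Assume first that $\theta\in\Z\Delta$, $s\ge1$ and $bs\ge\ell$. By \eqref{eq:trivC}, the even number $e=2\ell-N$ satisfies $2\le e\le\ell$. Each $N(\theta_i)$ is a positive multiple of $b$. If exactly $u$ of these numbers equal $b$, then $N\ge b(2s-u)$, whence $bu\ge e$.

Each of these $u$ factors has $\nu(\theta_i)^+=(1^b,0,\dots,0)$. For $b=2$ this is \eqref{eq:trivC}. For $b=1$ we have $u\ge2$. If one of them had $\nu(\theta_i)^+=0$, its partial product with another would have $N=2$ and at most one positive entry, so it would lie in $\Omega_I$.

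Put $t=e/b$ and let $\theta_1,\dots,\theta_t$ be among these $u$ factors. Write $\nu(\theta_i)=(1^b,0,\dots,0)+\sigma^i$, where $\sigma^i$ is dominant with non-positive entries. Let $\eta$ be a partial product of $\theta_1,\dots,\theta_t$, and put $n=(N-e)/2=\ell-e$. Lemma \ref{lem:absorb} gives $\theta\le^I\eta$, so $|(\nu-\nu(\eta))^+|\le2n$. Moreover $V(\nu(\eta))\subset F^{\otimes e}\otimes V(\rho)$ for some $V(\rho)\subset\bigotimes_{i\le t}V(\sigma^i)$. The entries of $\rho$ are non-positive, and
\[|(\nu-\rho)^+|\le2n+e=N.\]
For $j\le\ell$ we have $\nu_j-\rho_j\ge1$, with strict inequality if $\rho_j<0$. So at most $N-\ell=\ell-e$ of the first $\ell$ entries of $\rho$ are negative, that is, $\rho_1=\dots=\rho_e=0$.

Put $\kappa=\rho+(1^e,0,\dots,0)$. By (T3), $V(\kappa)\subset\bigotimes_{i\le t}V(\nu(\theta_i))$. Replacing the last block of $\eta$ by $\kappa$ therefore gives a weight $\eta'\in\theta_1*\dots*\theta_t$. The diagram $\{(j,c):\kappa_j<c\le\nu_j\}$ has $|(\nu-\rho)^+|-e\le2n$ boxes, of which exactly $\ell-e=n$ lie in the column $c=1$. So no column has more than $n$ boxes, and \eqref{eq:C} applies to the last block. On the other simple factors of $L$, the required inclusion follows from $\theta\le^I\eta$ and (T2). Hence $\theta\preceq_I\eta'$.

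Irredundancy now forces $t=u=s$, and so $N=bs=e=\ell$. We have shown that $bs\le\ell\le k$ whenever $\theta\in\Z\Delta$. If $bs=k$, then $\ell=N=k$, so $\nu=(1^k)$, and comparing the sums of the entries gives $\sigma^i=0$ for all $i$.

Finally let $N$ be odd, so that $b=1$, and suppose $s>k$. Remove a factor with odd $N(\theta_i)$ and apply the first part to a partial product of the others. We get $s=k+1$, the last block of the partial product is $(1^k)$, and its factors have $N(\theta_j)=1$ and $\nu(\theta_j)=(1,0,\dots,0)$. Removing one of those instead shows the same for the first factor removed. Thus $\nu=(2,1^{k-1})$, which occurs in $\bigwedge^{k-1}F\otimes S^2F$. Take a partial product of $k-1$ factors and replace its last block by $(1^{k-1},0)$. As above, this contradicts irredundancy.
\end{proof}

\begin{teo}\label{teo:length}
Theorem 2 ii) holds with $d=|Z|\prod_jm(\Delta_j)-1$, where $\Delta_j$ runs over the non-simply laced components of $\Delta$. If $\Delta$ is connected, the least value of $d$ is the one in Theorem 2 iii).
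\end{teo}

\begin{proof}
Recall that among any $n$ elements of an abelian group of order $n$, some non-empty subfamily has sum zero. Put $m=\prod m(\Delta_j)$, and suppose that an irredundant family has length at least $|Z|m$. Then it has $m$ disjoint non-empty sets of factors with sums in $\Z\Delta$. Replace them successively by partial products $\eta_1,\dots,\eta_m$. Attach to $\eta_i$ the element of $\prod\Z/m(\Delta_j)\Z$ whose $j$-th entry is $0$ if the $\Delta_j$-component of $\eta_i$ lies in $\Omega_{I\cap\Delta_j}$, and $1$ otherwise. A non-empty subfamily of these elements has sum zero. By Lemma \ref{lem:nontrivial} iii), the product of the corresponding $\eta_i$ lies in $\Omega_I$, a contradiction.

Let now $\Delta$ be connected. If $(\star)$ holds, Lemma \ref{lem:short} i) bounds the length by $|Z|-1$, and by $2$ if $Z\simeq(\Z/2\Z)^2$. In the simply laced case these bounds are attained for $I=\Delta$. If $Z\ne1$ is cyclic, take $A=\{\theta_1\}$ with $\theta_1$ generating $\mathcal X/\Z\Delta$, and $\theta=(|Z|-1)\theta_1$. If $Z$ is not cyclic, take two generators and their sum. For $\mathrm{SO}(2r+1)$, $\mathsf F_4$ and $\mathsf G_2$, use Lemma \ref{lem:short} ii) and the existence of non-trivial weights.

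In type $\mathsf C$ the upper bound is Lemma \ref{lem:C}. For the lower bound take $I=\{\alpha_r\}$, $A=\{(1^b)\}$ and $\theta=(1^{bs})$ with $s=\lfloor r/b\rfloor$. By Pieri's rule no factor $S^2F$ can be used to obtain $\theta$, so $s$ factors from $A$ are needed.

Let $K=\mathrm{Spin}(2r+1)$ and suppose that an irredundant family has length $3$. By Lemma \ref{lem:short} ii) we may assume $\theta_1\notin\Z\Delta$. One of $\theta_2$, $\theta_3$, $\theta_2+\theta_3$ lies in $\Z\Delta$. A partial product $\eta$ of $\theta_1$ and the corresponding factors satisfies $\eta\preceq_I\theta_1$ by Lemmas \ref{lem:absorb} and \ref{lem:nontrivial} ii), a contradiction. For the lower bound take $I=\{\alpha_1\}$ and $\theta_1=\frac12(-c,1,\dots,1)$, where $c\in\{r-1,r\}$ is odd. The spin module is self-dual, so $-c\varepsilon_1\in\theta_1*\theta_1$. This weight is not in $\Omega_I$ by (B), and it is not congruent to $\theta_1$ modulo $\Z\Delta$.
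\end{proof}

\section{Reduced subsets and partial orders}\label{sec:ordered}

By Corollary \ref{cor:simple}, the only possible order in the definition of an ordered group is the relation $\theta'\in\gen\theta$. It is a partial order on $C_I\smallsetminus\Omega_I$ by Lemma \ref{lem:reduced}. It has the required property exactly when unions of sets $\gen\theta$ are closed under products. So $K$ is ordered if and only if
\begin{equation}\label{eq:ordered}
\theta\in\gen{\theta_1}\cup\gen{\theta_2}\quad\text{for every admissible $I$ and every irredundant }(\theta;\theta_1,\theta_2).
\end{equation}

\begin{lem}\label{lem:obstruction}
Suppose that $(\theta;\theta_1,\theta_2)$ is irredundant and that $a_\alpha(\theta_1)>a_\alpha(\theta_2)$ and $a_\beta(\theta_1)<a_\beta(\theta_2)$ for some $\alpha,\beta\in I$. Then $K$ is not ordered.
\end{lem}

\begin{proof}
We have $a_\alpha(\theta)<2a_\alpha(\theta_1)$. So $\theta\in\gen{\theta_1}$ would give $\theta\preceq_I\theta_1$ or $\theta\preceq_I0$. The same holds for $\theta_2$.
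\end{proof}

\begin{proof}[Proof of Theorem 3]
\emph{Necessity.} Let $K$ be ordered. If $|Z|\ge3$, take $I=\Delta$ and $\theta_1,\theta_2\in C_I(K)$ such that none of $\theta_1,\theta_2,\theta_1+\theta_2$ lies in $\Z\Delta$. After subtracting large multiples of two different simple roots from $\theta_1$ and $\theta_2$ respectively, Lemma \ref{lem:obstruction} applies. So $|Z|\le2$. We may assume that $\Delta$ has a non-simply laced component $\Delta_1=\{\alpha_1,\dots,\alpha_r\}$. Put $\Delta_2=\Delta\smallsetminus\Delta_1$, and write weights as pairs accordingly.

\emph{Case 1: the first projection of $\mathcal X$ is $\Z\Delta_1$.} Then $K=K_1\times K_2$ with $K_1$ adjoint. If $K_2$ is non-adjoint or non-simply laced, there are admissible $I_j\subset\Delta_j$ and weights $\xi_j\in C_{I_j}(K_j)\smallsetminus\Omega_{I_j}$. The family $((\xi_1,\xi_2);(\xi_1,0),(0,\xi_2))$ then violates \eqref{eq:ordered}. So either we are in case b), or $K_1=\mathrm{PSp}(2r)$ with $r\ge4$ and $K_2$ is adjoint. In the latter case Lemma \ref{lem:obstruction} applies to the following families, which are irredundant by (C).
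\begin{itemize}
\item For $r\ge6$, take $I=\{\alpha_{r-5},\alpha_r\}\cup\Delta_2$, $\theta_1=-\alpha_{r-5}-\varepsilon_{r-1}-\varepsilon_r$ and $\theta_2=-\varepsilon_{r-2}-\varepsilon_{r-1}-2\varepsilon_r$. Their last blocks $(1,1,0,0,-1)$ and $(2,1,1,0,0)$ are dual up to the determinant. Take $\theta\in\theta_1*\theta_2$ with $\nu(\theta)=(1^5)$.
\item For $r=5$ and $\alpha\in\Delta_2$, take $I=\{\alpha_5\}\cup\Delta_2$, $\theta_1=((1,1),-\alpha)$, $\theta_2=((2,1,1),0)$ and $\theta=((2,1^4),-\alpha)$.
\item For $r=4$ and distinct $\alpha,\beta\in\Delta_2$, take $I=\{\alpha_4\}\cup\Delta_2$, $\theta_1=((1,1),-\alpha)$, $\theta_2=((1,1),-\beta)$ and $\theta=((1^4),-\alpha-\beta)$.
\end{itemize}
Only the first three groups in c) remain.

\emph{Case 2: the first projection of $\mathcal X$ is larger.} Then $\Delta_1$ is of type $\mathsf C_r$ with $r\ge3$, or of type $\mathsf B_r$ with $r\ge2$. In type $\mathsf C$, with $I\cap\Delta_1=\{\alpha_r\}$, the weight $(2,2,1)$ lies in $(1,1)*(1,1,1)$. It lies neither in $\gen{(1,1)}$, by parity, nor in $\gen{(1,1,1)}$, by Pieri's rule. Any lifts of the two factors to $C_I(K)$ contradict \eqref{eq:ordered}.

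In type $\mathsf B$, let $p\in\{r-1,r-2\}$ be odd and $I=\{\alpha_1,\dots,\alpha_p\}\cup\Delta_2$. Since $p$ is odd, there is $\theta_0\in C_I(K)$ with $a_p(\theta_0)=r-p-\frac12$ and $\pi(\theta_0)=(\frac12,\dots,\frac12)$. The element $\theta\in\theta_0*\theta_0$ with $\pi(\theta)=0$ has $a_p(\theta)=a_r(\theta)=2(r-p)-1$. By (B) it lies in $\Z\Delta\smallsetminus\Omega_I$. The roots in $I\smallsetminus\{\alpha_p\}$ are characters of $L$. If $\alpha,\beta$ are two different ones, Lemma \ref{lem:obstruction} applies to $(\theta-\alpha-\beta;\theta_0-\alpha,\theta_0-\beta)$. Hence $p=1$, $r\le3$ and $|\Delta_2|\le1$. This leaves the last six groups in c).

\emph{Sufficiency.} In cases a) and b), Lemma \ref{lem:short} ii) shows that $K$ is ordered by $\le^I$. In case c), let $(\theta;\theta_1,\theta_2)$ be irredundant. If the $\Delta_1$-components of $\theta_1$ and $\theta_2$ are equal, these weights differ by an integer multiple of the root in $\Delta_2$, if there is one. Then one of them belongs to the set generated by the other, and \eqref{eq:ordered} holds.

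For the symplectic groups, the $\Delta_1$-components form an irredundant family, so $k\ge4$ by Lemmas \ref{lem:short} i) and \ref{lem:C}. If $k=4$, Lemma \ref{lem:C} shows that the two components are equal, since $\nu$ and $N$ determine a weight when $p\le1$. If $k=5$, then $K=\mathrm{PSp}(10)$, $I=\{\alpha_5\}$, and $N(\theta)\le8$ by \eqref{eq:trivC}. If one factor is $(1,1)$, it generates all of $C_I(K)$, because $F\otimes F=S^2F\oplus\bigwedge^2F$. Otherwise both factors are among $(2,1,1)$ and $(1^4)$, and $\ell(\theta)=5$. If $\theta_1=(2,1,1)$, exactly two of the four boxes of $\theta/\theta_1$ lie in the first column, and $\theta\preceq_I\theta_1$ by \eqref{eq:C}. So both factors equal $(1^4)$.

For the other six groups, Lemmas \ref{lem:short} ii), \ref{lem:absorb} and \ref{lem:nontrivial} ii) show that $\theta_1,\theta_2\notin\Z\Delta$. So $\theta\in\Z\Delta\smallsetminus\Omega_I$ and $\alpha_r\notin I$. If $r=2$, then $a_1(\theta)=1$, and both $\Delta_1$-components are $(-\frac12,\frac12)$. If $r=3$, then $a_3(\theta_i)\ge\frac12$ and $a_2(\theta_i)\ge1$, so $a_2(\theta)\ge2$. Theorem 1 gives $I\cap\Delta_1=\{\alpha_1\}$ and $a_1(\theta)=3$. As $a_1(\theta_i)\ge\frac32$, both components are $(-\frac32,\frac12,\frac12)$.

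It remains to see that the order is not always $\le^I$ in case c). In type $\mathsf B$, the weights $\theta$ and $\theta_0$ of Case 2 lie in different classes modulo $\Z\Delta$. In type $\mathsf C$, with $I\cap\Delta_1=\{\alpha_r\}$, we have $(2,2,1,1)\le^I(1^4)$, but $(2,2,1,1)\notin\gen{(1^4)}$ by Pieri's rule.
\end{proof}

\begin{oss}\label{oss:horn}
Let $\sigma,\tau,\rho$ be non-empty partitions with $m=|\rho|=|\sigma|+|\tau|$. Choose $\ell_2\ge m$ and $\ell_1>m\ell_2$ such that $\theta_1=\sigma+(1^{\ell_1})$ and $\theta_2=\tau+(1^{\ell_2})$ have even size. Put $r=\ell_1+\ell_2$, $\theta=\rho+(1^r)$, $K=\mathrm{PSp}(2r)$ and $I=\{\alpha_r\}$. Then \emph{an equivariant morphism $X_{I,\{\theta_1,\theta_2\}}\to X_{I,\{\theta\}}$ exists if and only if the Littlewood--Richardson coefficient $c_{\sigma\tau}^\rho$ is non-zero.}

Indeed, let $\theta$ lie in a product of $x$ copies of $\theta_1$, $y$ copies of $\theta_2$ and $z$ copies of $(2)$. Counting rows gives $r\le x\ell_1+y\ell_2+z$, and comparing sizes then gives $x|\sigma|+y|\tau|+z\le m$. These inequalities exclude $x=0$, and $|\theta_1|>|\theta_2|$ excludes $x\ge2$. With $x=1$ they force $y=1$ and $z=0$. Finally $c_{\theta_1\theta_2}^\theta=c_{\sigma\tau}^\rho$, as one sees by transposing the partitions and deleting the first row of the Littlewood--Richardson tableaux.
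\end{oss}

\section{Examples: $\mathsf G_2$, $\mathsf F_4$, $\mathrm{PSp}(6)$, $\mathrm{PSp}(8)$ and $\mathrm{SO}(2r)$}

All these groups are ordered. For the first four, the compactifications attached to $I$ correspond to the antichains of $\mathcal T_I$, and there is only one if $(\star)$ holds. The table lists some finite cases. Weights are given by their coefficients $(a_i)$ in the exceptional types and by $\nu$ in type $\mathsf C$.
\[\begin{array}{c|c|l|c}
K&I&\text{the poset }\mathcal T_I&\text{compactifications}\\ \hline
\mathsf G_2&\{\alpha_2\}&(1,1)&2\\
\mathsf F_4&\{\alpha_2,\alpha_4\}&(0,1,1,0)&2\\
\mathsf F_4&\{\alpha_2\}&(0,1,1,0)>(0,2,2,1),(1,2,2,1)&5\\
\mathrm{PSp}(6)&\{\alpha_1,\alpha_3\}&(1,1)&2\\
\mathrm{PSp}(6)&\{\alpha_3\}&(1,1)>(2,1,1)&3\\
\mathrm{PSp}(8)&\{\alpha_4\}&(1,1)>(2,1,1)>(3,1^3),(2,2,1,1)&9\\
&&(1,1)>(1^4)>(3,1^3)&
\end{array}\]
Summing over all $I$, the group $\mathsf G_2$ has exactly $4$ simple linear compactifications and $\mathrm{PSp}(6)$ has exactly $10$. The group $\mathsf F_4$ has infinitely many: for $I=\{\alpha_1\}$ the poset is \eqref{eq:F4} with the relations \eqref{eq:F4order}.

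For $\mathrm{SO}(2r)$, the set $C_I(K)\smallsetminus\Omega_I$ consists of the elements of $C_I\cap\Z^r$ with odd coordinate sum. The simple linear compactifications correspond to the pairs formed by an admissible $I$ and a finite non-empty antichain of this set for $\le^I$.

\begin{thebibliography}{BGMR}

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V, VI}, Hermann, Paris, 1968.

\bibitem[BGMR]{BGMR} P.~Bravi, J.~Gandini, A.~Maffei and A.~Ruzzi, \emph{Normality and non-normality of group compactifications in simple projective spaces}, Ann. Inst. Fourier \textbf{61} (2011), 2435--2461.

\bibitem[Ga]{Ga} J.~Gandini, \emph{Simple linear compactifications of odd orthogonal groups}, arXiv:1103.2085.

\bibitem[GR]{GR} J.~Gandini and A.~Ruzzi, \emph{Normality and smoothness of simple linear group compactifications}, Math. Z. \textbf{275} (2013); arXiv:1203.1465.

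\bibitem[Kn]{Kn} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, in: Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, Madras, 1991, 225--249.

\bibitem[Ku1]{Ku1} S.~Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. \textbf{93} (1988), 117--130.

\bibitem[Ku2]{Ku2} S.~Kumar, \emph{Tensor product decomposition}, in: Proceedings of the International Congress of Mathematicians, Hyderabad, 2010, 1226--1261.

\bibitem[Ma]{Ma} O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. \textbf{69} (1989), 37--60.

\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem[Ti]{Ti} D.~A.~Timashev, \emph{Equivariant compactifications of reductive groups}, Sb. Math. \textbf{194} (2003), 589--616.

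\bibitem[Vi]{Vi} E.~B.~Vinberg, \emph{On reductive algebraic semigroups}, in: Lie groups and Lie algebras: E.~B.~Dynkin's Seminar, Amer. Math. Soc. Transl. Ser. 2 \textbf{169} (1995), 145--182.

\end{thebibliography}
\end{document}
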